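\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\band}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The parquet of the Josephson junction]{The low-frequency parquet of the overdamped Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-frequency limit of the phase-lock areas (Shapiro steps) of the overdamped Josephson junction, answering a question of Buchstaber. In the region which they fill, the areas form a parquet, cut out by the curves on which an explicit elliptic integral is a half-integer multiple of the frequency. The parquet had previously been established in a shrinking window around one point. We also prove the Monotonicity Conjecture of Glutsyuk and Netay. Both results rest on a symmetric tri-diagonal matrix whose eigenvalues interlace the phase-lock areas at every frequency.
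\end{abstract}

\maketitle

\section{Introduction}

A Josephson junction is a pair of superconductors joined by a thin barrier. Under periodic driving, its mean voltage locks onto multiples of the driving frequency over whole intervals of the bias current. These intervals, the Shapiro steps, underlie the modern voltage standard. The overdamped junction is modelled by the equation
\[
\frac{d\phi}{dt}=-\sin\phi+B+A\cos\omega t,
\]
where $B$ is the bias, $A$ the amplitude and $\omega>0$ the frequency. In the variables $\tau=\omega t$, $\theta=\phi+\pi/2$ it reads
\begin{equation}\label{rsj}
\theta'=a\cos\theta+\ell+s\cos\tau,\qquad \ell=\frac B\omega,\quad s=\frac A\omega,\quad a=\frac1\omega .
\end{equation}
The mean voltage is measured by the rotation number $\rho=\lim_{\tau\to\infty}\theta(\tau)/\tau$. It is odd in $B$ and even in $A$, so we take $A\geq0$.

A level set $L_r=\{(B,A):\rho=r\}$ with non-empty interior is called a phase-lock area. These occur only for integer $r$ \cite{BKT}. Each is bounded by two analytic graphs over the $A$-axis, which oscillate like Bessel functions as $A\to\infty$ \cite{KRom}. The points with $A>0$ where the two graphs meet are called constrictions, and they lie on the axis $\Lambda_r=\{B=r\omega\}$ \cite{BG}.

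Numerical pictures for small $\omega$ show the areas packing together into a parquet. In 2010 Buchstaber asked for their asymptotics as $\omega\to0$, see \cite[\S1.1]{G26}. Kleptsyn, Romaskevich and Schurov \cite{KRS} distinguished the different slow-fast regimes and obtained results on the smallness of the gaps between the areas. Recently Glutsyuk \cite{G26} proved convergence to a square parquet in a window of size $O(\omega)$ around the point $(B,A)=(0,1)$.

We determine the portrait globally. Write $F(\tau)=B+A\cos\tau$ and
\[
I(B,A)=\frac1{2\pi}\int_{|\tau|\leq\pi,\ F(\tau)>1}\sqrt{F(\tau)^2-1}\,d\tau,\qquad I_\pm=I(\pm B,A),
\]
and let $\mathcal R=\{(B,A):A>0,\ |B|<A+1\}$.

\begin{thm}\label{thm:parquet}
Fix a compact set $K\subset\mathcal R$ and $\eps>0$. For all sufficiently small $\omega$,
\[
\rho=\Big\lfloor\frac{I_+}{\omega}+\frac12\Big\rfloor-\Big\lfloor\frac{I_-}{\omega}+\frac12\Big\rfloor
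\]
at every point of $K$ where both $I_+/\omega$ and $I_-/\omega$ are at distance at least $\eps$ from $\frac12+\Z$.
\end{thm}

Thus the areas are cut out by the two families of curves $I_\pm=(j-\frac12)\omega$, $j\geq1$. Where $||B|-1|<A<|B|+1$ only one family is present, and the areas are strips. Where $A>|B|+1$ we have $I_+-I_-=B$. Hence in the coordinates $(B,I_++I_-)$, which do not depend on $\omega$, the portrait there is a chessboard turned through $45^\circ$. Near $(0,1)$ we have $I_\pm\sim\frac12\max(A-1\pm B,0)$, and we recover Glutsyuk's parquet.

Behind Theorem~\ref{thm:parquet} is a statement which holds at every frequency. Let $T$ be the infinite symmetric tri-diagonal matrix with
\[
T_{kk}=k+\frac{a^2}{4k},\qquad T_{k,k+1}=T_{k+1,k}=-\frac s2,\qquad k=1,2,\dots
\]
Denote its eigenvalues by $t_1<t_2<\cdots$, and their absolute values, rearranged in increasing order, by $\lambda_1\leq\lambda_2\leq\cdots$.

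\begin{thm}\label{thm:interlace}
For all $A,\omega>0$ and $r\geq1$, the point $(\omega\lambda_r,A)$ lies on the closed horizontal segment joining the right boundary of $L_{r-1}$ to the left boundary of $L_r$. If $K\subset\mathcal R$ is compact, there is $c>0$ such that, for small $\omega$, every such segment meeting $K$ has length at most $e^{-c/\omega}$.
\end{thm}

Outside $\mathcal R$ the areas shrink to curves, and we can follow the transition. By symmetry we take $B>0$.

\begin{thm}\label{thm:outer}
\textup{(i)} On compact subsets of $\{B>A+1\}$ we have $\rho=I_+/\omega+O(\omega)$.

\textup{(ii)} Let $A$ range over a compact subset of $(0,\infty)$, and $\alpha=(A+1-B)/(2\omega\sqrt A)$ over a bounded set. Put
\[
\Phi=\arg\Gamma(\tfrac12+i\alpha)+\alpha-\alpha\log|\alpha|,\quad
\Theta=\frac{I_+}\omega+\frac\Phi\pi,\quad w=\frac1\pi\arctan e^{\pi\alpha},
\]
with the continuous argument that vanishes at $\alpha=0$. For $\eps>0$, all sufficiently small $\omega$ and all $r\in\Z$, the point $(B,A)$ lies in $L_r$ if $|\Theta-r|\leq w-\eps$, and outside $L_r$ if $|\Theta-r|\geq w+\eps$.
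\end{thm}

Since $\rho=0$ for $|B|+A\leq1$, these results describe the portrait in a window of size $O(\omega)$ around every point other than $(\pm1,0)$. At those two points the natural scale is $\omega^2$, see the end of Section~\ref{sec:outer}. We do not obtain a rate of convergence in Theorem~\ref{thm:parquet}, nor uniformity as $A\to\infty$ or in the range $\omega\ll||B|-A-1|\ll1$.

Our last result concerns the way the portrait evolves as $\omega$ decreases. In the coordinates $(\ell,s)$ the axes $\Lambda_1,\Lambda_2,\dots$ stay fixed and the boundary curves move. The Monotonicity Conjecture of Glutsyuk and Netay \cite[Conjecture 1.24]{GN} asserts that there are no left-moving tangencies: a new intersection with an axis is never created by a piece of boundary moving from right to left. They proved this for the intersections of $\Lambda_\ell$ with $\partial L_r$ when $r\equiv\ell\pmod2$ and $r\neq\ell$. We prove it in general.

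\begin{thm}\label{thm:mono}
For every integer $\ell\geq1$ and every $s>0$, the rotation number is a non-increasing function of $a=1/\omega$. Moreover, if an analytic boundary curve $\ell=g(s,a)$ is tangent to one of the axes $\Lambda_1,\Lambda_2,\dots$ at a point with $s>0$, then $\partial g/\partial a>0$ there.
\end{thm}

\subsection{About the proofs}

We follow the approach of Kumar and Rudnick \cite{KR} to the Juddian points of the quantum Rabi model. Starting from a determinant of Kimoto, Reyes-Bustos and Wakayama, they realize these points as eigenvalues of a symmetric tri-diagonal matrix $M-yD^{-1}$. Here $D=\operatorname{diag}(1,2,\dots)$, and the spectrum of $M$ consists of Laguerre zeros. They then control the eigenvalue branches by the inequalities of Weyl and Cauchy.

Our matrix has the same shape, $T=M+yD^{-1}$ with $y=a^2/4$, and Bessel functions take the place of Laguerre polynomials. Its eigenvalues do not give the boundaries of the areas. The link is instead the identity
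\[
\Delta=\cos\pi\ell+2\pi^2y\,\Xi(\ell)\,\Xi(-\ell)
\]
between the Floquet discriminant $\Delta$ of \eqref{rsj} and the regularized characteristic function $\Xi$ of $T$. From it we deduce Theorem~\ref{thm:interlace}, so that in $\mathcal R$ the rotation number essentially counts the eigenvalues of $T$ in $(-\ell,\ell)$. The eigenvalues increase with $y$, and this leads to Theorem~\ref{thm:mono}. As $\omega\to0$ the term $yD^{-1}$ is as large as $M$, so for Theorem~\ref{thm:parquet} we locate the eigenvalues by the classical method of phase integrals.

The identity is proved by Hill's method. For related uses of that method see \cite{RP} for the junction and \cite{GWV} for the driven two-level atom. Non-symmetric tri-diagonal determinants were introduced into the subject by Buchstaber and Tertychnyi \cite{BT}, and an expression for $\Delta$ through a product of two Stokes multipliers is used in \cite{G19}. Theorem~\ref{thm:outer} is proved directly from \eqref{rsj}. Its second part has the form of the uniform semiclassical band formula for a periodic potential \cite{CUMS}.

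\section{Preliminary results}

Throughout, $a,s>0$ and $f(\tau)=aF(\tau)=\ell+s\cos\tau$.

\subsection{Background on the rotation number}

Equation \eqref{rsj} is obtained by putting $e^{i\theta}=v/u$ in the periodic Dirac system
\begin{equation}\label{dirac}
iu'=\tfrac12(fu+av),\qquad -iv'=\tfrac12(fv+au).
\end{equation}
This system conserves $|u|^2-|v|^2$, and its monodromy matrix lies in $SU(1,1)$. Let $\Delta$ be half the trace of that matrix. We use the following standard facts, see \cite{BES,KRom}.

\begin{enumerate}
\item[(a)] The rotation number is continuous in all the parameters, and is odd and non-decreasing in $\ell$.
\item[(b)] Let $\theta_0,\theta_1$ be the solutions of \eqref{rsj} with $\theta_0(\pi)=0$, $\theta_1(\pi)=\pi$. Each of the quantities $\rho_m=(\theta_m(2\pi)-\theta_m(\pi))/\pi$ is strictly increasing in $\ell$, and equals $r\in\Z$ at a point $\ell=g_{r,m}(s,a)$ depending analytically on $(s,a)$. The set $\{\ell:\rho=r\}$ is the closed interval with endpoints $g_{r,0}$ and $g_{r,1}$.
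\item[(c)] On this interval $(-1)^r\Delta\geq1$, with equality exactly at the endpoints. Where $\rho\notin\Z$ we have $\Delta=\cos\pi\rho$.
\end{enumerate}

The closure of $\{\ell:r-1<\rho<r\}$ is called the $r$-th \emph{band} and is denoted by $\band_r$. The segment in Theorem~\ref{thm:interlace} is $\omega\band_r\times\{A\}$. The first inequality below is the Dirac version of one due to Deift and Simon \cite{DS}.

\begin{lem}\label{lem:slope}
In the interior of a band, $\partial_\ell\rho>1$. If in addition $|F|\leq1-\delta$ on some interval of length $2\delta$, where $0<\delta<1$, then
\[
\partial_\ell\rho\geq\frac{\sinh(a\delta^{3/2})}{\pi a\sqrt\delta}.
\]
\end{lem}

\begin{proof}
Inside a band there is a Floquet solution with $|u|^2-|v|^2=1$, depending smoothly on $\ell$. Its multiplier is $e^{i\kappa}$ with $\kappa\equiv\pm\pi\rho\pmod{2\pi}$. The function $Z=|u|^2+|v|^2\geq1$ is periodic, and \eqref{dirac} gives
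\[
i\,(\bar u\,\partial_\ell u-\bar v\,\partial_\ell v)'=Z/2 .
\]
Integrating over a period, we find $-\partial_\ell\kappa=\frac12\int_0^{2\pi}Z$, and so
\[
\partial_\ell\rho=\frac1{2\pi}\int_0^{2\pi}Z\,d\tau .
\]
This exceeds $1$, since $v$ does not vanish identically.

Write $2\bar uv=X+iY$. Then $Z'=aY$, $Y'=fX+aZ$ and $|X|\leq Z$. Hence $Z''\geq\delta a^2Z$ on the given interval. If $\tau_0$ is its midpoint, it follows that
\[
Z(\tau_0+\sigma)+Z(\tau_0-\sigma)\geq2\cosh(a\sqrt\delta\,\sigma),\qquad0\leq\sigma\leq\delta .
\]
Integrating in $\sigma$ gives the second inequality.
\end{proof}

\subsection{A matrix representation}

Put $y=a^2/4$ and $D=\operatorname{diag}(1,2,\dots)$, so that $T=M+yD^{-1}$ with $M$ independent of $y$. As a bounded perturbation of $D$, the matrix $T$ is self-adjoint on $l^2(\N)$, with compact resolvent. An eigenvector is determined by its first entry, so the eigenvalues are simple and depend analytically on $(s,y)$. By Weyl's inequality and first order perturbation theory,
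\begin{equation}\label{weyl}
t_1\geq a-s,\qquad\partial_yt_j=\langle D^{-1}v,v\rangle>0,
\end{equation}
where $v$ is the $j$-th unit eigenvector.

Let $T_N$ be the upper left $N\times N$ block of $T$. By Cauchy's interlacing theorem and the min-max principle, the $j$-th eigenvalue of $T_N$ decreases to $t_j$ as $N\to\infty$.

We need one fact about infinite determinants \cite[Chapter 9]{Simon}. If $Q$ is a Hilbert--Schmidt matrix with absolutely summable diagonal, then the determinants of the finite sections of $1+Q$ converge to $\det_2(1+Q)\exp\sum_kQ_{kk}$. Here $\det_2$ is continuous in the Hilbert--Schmidt norm, and vanishes exactly when $1+Q$ has a kernel.

\begin{lem}\label{lem:Xi}
The limit
\[
\Xi(x)=\lim_{N\to\infty}\frac{N^x}{N!}\det(T_N-x)
\]
exists locally uniformly in $(x,s,y)\in\C^3$. For $s>0$ and $y\geq0$, the zeros of $\Xi$ are the $t_j$, they are simple, and $\Xi(x)>0$ for $x<t_1$. For $y=0$ we have $\Xi(x)=(s/2)^xJ_{-x}(s)$.
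\end{lem}

\begin{proof}
For $x\notin\N$ apply the above to $Q=(D-x)^{-1}(T-D)$, whose diagonal entries are $y/(k(k-x))$. Since $N^x\prod_{k\leq N}(k-x)/N!\to1/\Gamma(1-x)$, we get locally uniform convergence for $x\notin\N$, and hence everywhere by the maximum principle. The limit is non-zero if $x$ is neither an integer nor an eigenvalue. The statements on the zeros and the sign now follow from Hurwitz's theorem. For $y=0$ the determinants are Lommel polynomials, and the formula is the classical limit \cite[\S9.65]{Watson}.
\end{proof}

To connect $T$ with \eqref{dirac}, put $(U,V)=e^{i(\ell\tau+s\sin\tau)/2}(u,v)$. Then
\begin{equation}\label{gauge}
U'=-\tfrac{ia}2V,\qquad V'=ifV+\tfrac{ia}2U .
\end{equation}
For series $U=\sum U_ke^{ik\tau}$ and $V=\sum V_ke^{ik\tau}$, taken over $k\in\nu+\Z$, this says
\begin{equation}\label{fourier}
kU_k=-\tfrac a2V_k,\qquad(k-\ell)V_k-\tfrac s2(V_{k+1}+V_{k-1})=\tfrac a2U_k .
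\end{equation}
Eliminating $U_k$ for $k\neq0$ gives
\begin{equation}\label{recurrence}
\Big(k+\frac yk-\ell\Big)V_k=\frac s2(V_{k+1}+V_{k-1}).
\end{equation}

\begin{prop}\label{prop:trace}
For all real $\ell$ we have $\Delta=\cos\pi\ell+2\pi^2y\,\Xi(\ell)\,\Xi(-\ell)$.
\end{prop}

\begin{proof}
Let $\nu\in\C$ lie outside $\Sigma=\Z\cup(\ell+\Z)$. Consider the two-sided matrix of \eqref{recurrence}, indexed by $k\in\nu+\Z$. After dividing row $k$ by $k-\ell$ it has the form $1+Q$ as above. Let $H(\nu)$ be its determinant. The function $H$ is holomorphic off $\Sigma$ and has period $1$. It tends to $1$ as $|\im\nu|\to\infty$, because both the Hilbert--Schmidt norm and the diagonal sum of $Q$ tend to $0$.

Let $d_N(\nu)$ be the determinant of the section $|k-\nu|\leq N$ of the undivided matrix. The polynomials
\[
G_N(\nu)=(N!)^{-4}\,d_N(\nu)\prod_{|j|\leq N}(\nu+j)
\]
converge locally uniformly off $\Sigma$ to
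\[
G(\nu)=\frac{\sin\pi\nu\,\sin\pi(\nu-\ell)}{\pi^2}H(\nu)=\frac{\cos\pi\ell-\cos(2\pi\nu-\pi\ell)}{2\pi^2}H(\nu).
\]
By the maximum principle they converge everywhere, and $G$ is entire. The function $2\pi^2G(\nu)+\cos(2\pi\nu-\pi\ell)$ is entire, has period $1$ and is $o(e^{2\pi|\im\nu|})$. It is therefore a constant $C$.

We compute $C$ at $\nu=0$. When the middle row is multiplied by $\nu$ and $\nu\to0$, only its diagonal entry survives, and this tends to $y$. The two remaining blocks have determinants $\det(T_N-\ell)$ and $(-1)^N\det(T_N+\ell)$. Thus
\[
G_N(0)=y\,(N!)^{-2}\det(T_N-\ell)\det(T_N+\ell),
\]
and $C=\cos\pi\ell+2\pi^2y\,\Xi(\ell)\Xi(-\ell)$.

It remains to show that $C=\Delta$. By continuity in $\ell$ we may assume $C\neq\cos\pi\ell$. Choose $\nu$ with $\cos(2\pi\nu-\pi\ell)=C$. Then $\nu\notin\Sigma$ and $H(\nu)=0$, so \eqref{recurrence} has a non-zero square summable solution. The recurrence shows that $(kV_k)$ is also square summable. Through \eqref{fourier} we obtain a solution of \eqref{gauge} with multiplier $e^{2\pi i\nu}$, hence a solution of \eqref{dirac} with multiplier $e^{i(2\pi\nu-\pi\ell)}$. Therefore $\Delta=C$.
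\end{proof}

\section{Proof of the parquet theorem}

\subsection{Proof of Theorem~\ref{thm:interlace}}

We must show that $\lambda_r\in\band_r$. By \eqref{weyl}, for fixed $s$ there are only countably many $a$ for which some $t_j$ is an integer. Both $\lambda_r$ and the endpoints of $\band_r$ are continuous in $a$, so we may assume that no $t_j$ is an integer.

Let $\Psi(\ell)=\Delta-\cos\pi\ell$. By Proposition~\ref{prop:trace}, the positive zeros of $\Psi$, with multiplicity, are $\lambda_1,\lambda_2,\dots$. At each of them $|\Delta|=|\cos\pi\ell|<1$, so it lies in the interior of one of $\band_1,\band_2,\dots$. At the two ends of a band $\Delta$ takes the values $1$ and $-1$, so $\Psi$ changes sign in every band.

At a zero of $\Psi$ we have $|\sin\pi\ell|=|\sin\pi\rho|>0$ and
\[
\Psi'(\ell)=-\pi\,(\partial_\ell\rho\cdot\sin\pi\rho-\sin\pi\ell).
\]
Since $\partial_\ell\rho>1$, this is non-zero and has the sign of $-\sin\pi\rho$, which is constant inside a band. Hence each band contains exactly one zero, and the zero is simple. The zero in $\band_r$ is therefore $\lambda_r$.

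By Lemma~\ref{lem:slope} each band has length less than $1$. So for small $\omega$, a segment meeting $K$ lies in a fixed compact neighbourhood $K'\subset\mathcal R$ of $K$. At each point of $\mathcal R$ the range $[B-A,B+A]$ of $F$ meets $(-1,1)$. By compactness, the second part of Lemma~\ref{lem:slope} applies on $K'$ with a fixed $\delta$. As $\rho$ increases by $1$ across the band, the bound on the length follows. \qed

\medskip

Write $n(x)=\#\{j:t_j<x\}$. If $\ell\geq0$ lies in no band and $\rho=r$, then exactly $r$ of the $\lambda_j$ are less than $\ell$, and none equals $\ell$. Using the symmetry in $\ell$, we obtain:

\begin{cor}\label{cor:count}
If $\ell$ lies in no band, then $\rho=n(\ell)-n(-\ell)$.
\end{cor}

\subsection{The eigenvalues at low frequency}

\begin{thm}\label{thm:BS}
Fix $\delta>0$. As $\omega\to0$,
\[
\frac{I(\omega t_j,A)}\omega=j-\frac12+o(1),
\]
uniformly for $\delta\leq A\leq1/\delta$ and all $j$ with $\omega t_j\leq A+1-\delta$.
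\end{thm}

\begin{proof}
Put $B=\omega t_j$ and $\eta=A+B-1$, so that $\eta\geq0$ by \eqref{weyl}. It suffices to treat sequences with $\omega\to0$ along which $A$ converges, and $\eta/\omega$ is either bounded or tends to infinity. Constants implied by $O$, $\lesssim$ and $\asymp$ depend only on $\delta$.

\medskip\noindent\emph{Step 1: the case of bounded $\eta/\omega$.}
Put $z_k=\sqrt\omega\,(k-a/2)$ and $v_0=0$. The quadratic form of $T-(a-s)$ is
\[
\frac A2\sum_{k\geq0}\Big(\frac{v_{k+1}-v_k}{z_{k+1}-z_k}\Big)^2+\sum_{k\geq1}\frac{z_k^2}{\frac12+\sqrt\omega\,z_k}\,v_k^2 .
\]
The potential tends to $2z^2$ locally uniformly, and is at least $\min(z^2,|z|/(2\sqrt\omega))$. For each fixed $m$, the $m$-th eigenvalue therefore tends to that of $-\frac A2\frac{d^2}{dz^2}+2z^2$, which is $(2m-1)\sqrt A$.

Indeed, sampling smooth compactly supported functions in the min-max principle gives the upper bound. For the lower bound, take the piecewise linear interpolants of the first $m$ eigenvectors, normalized in $L^2$. They are bounded in $H^1$, and have uniformly small mass outside a large interval. A subsequence thus converges in $L^2$ to an orthonormal family, and the form is lower semicontinuous under this limit.

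Since $\eta/\omega=t_j-(a-s)$ is bounded, so is $j$, and $\eta/\omega=(2j-1)\sqrt A+o(1)$. Expanding $F$ at $\tau=0$ gives $I\sim\eta/(2\sqrt A)$ as $\eta\to0$. This settles the first case.

\medskip\noindent\emph{Step 2: the phase.}
From now on $\eta/\omega\to\infty$. The $j$-th eigenvector satisfies
\[
v_{k+1}+v_{k-1}=2c(\omega k)\,v_k,\qquad c(x)=\frac{x+1/(4x)-B}A,\qquad v_0=0.
\]
By Sturm's oscillation theorem \cite[Chapter 4]{Teschl}, its piecewise linear interpolant has exactly $j-1$ positive zeros. We have
\[
1-c(x)=\frac{(x-x_-)(x_+-x)}{Ax},\qquad d:=x_+-x_-\asymp\sqrt\eta ,
\]
where $x_-<\frac12<x_+$ and $x_\pm\asymp1$. Also $c\geq(1-B)/A\geq-1+\delta^2$. On $[x_-,x_+]$ define $p=\arccos c$. Since $c'(\frac12)=0$, we have $|c'|\lesssim d$ there, and so
\begin{equation}\label{pbounds}
p\asymp\sin p\asymp\sqrt{(x-x_-)(x_+-x)},\qquad|p'|\lesssim\frac dp,\qquad|p''|\lesssim\frac{d^2}{p^3}.
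\end{equation}
Computing the area of $\{x>0,\ |\tau|\leq\pi,\ x+1/(4x)<F(\tau)\}$ in two ways gives
\begin{equation}\label{area}
\int_{x_-}^{x_+}p(x)\,dx=\pi I(B,A).
\end{equation}

Put $k_\pm=x_\pm/\omega$. For integers $k_-<k<k_+$ let $p_k=p(\omega k)$ and
\[
\zeta_k=v_{k+1}-e^{-ip_k}v_k,\qquad\text{so that}\quad\im\zeta_k=v_k\sin p_k .
\]
Take $v_1>0$. Define $\varphi_k=\arg\zeta_k$ by requiring $\lfloor\varphi_k/\pi\rfloor$ to be the number of zeros of the interpolant in $(0,k]$.

\medskip\noindent\emph{Step 3: the turning points.}
Let $L_\pm=(2\omega|c'(x_\pm)|)^{-1/3}$. Both are comparable to $L=(\omega d)^{-1/3}$. We have $L\to\infty$, and $L=o(k_+-k_-)$ because $d^2/\omega\to\infty$.

Where $c\geq1$, the recurrence shows that $|v_k|$ is convex. Since $v_0=0$ and $v_k\to0$, it follows that on each of the ranges $1\leq k\leq k_-$ and $k\geq k_+$ the sequence $v_k$ has constant sign, and $|v_k|$ decreases away from the turning point.

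In the variable $z=(k-k_-)/L_-$ the recurrence reads
\[
L_-^2(v_{k+1}-2v_k+v_{k-1})=(-z+o(1))\,v_k,
\]
locally uniformly in $z$. Normalize $(v_k,L_-(v_{k+1}-v_k))$ to be a unit vector at $k=\lfloor k_-\rfloor$. Along a subsequence, $v$ and its difference quotient converge locally uniformly to a non-zero solution of $W''=-zW$ and its derivative. By the previous paragraph $W$ is bounded as $z\to-\infty$, so it is a positive multiple of $\Ai(-z)$. In the same way, in the variable $z=(k-k_+)/L_+$ the limit is a multiple of $\Ai(z)$.

Fix a large $R$ such that $\chi=\frac23R^{3/2}+\frac\pi4$ lies in $\frac\pi2+\pi\Z$, and put
\[
k_1=\lceil k_-+RL_-\rceil,\qquad k_2=\lfloor k_+-RL_+\rfloor .
\]
At $k=k_1$ we have $L_-p_k\to\sqrt R$ and $L_-\zeta_k\to W'(R)+i\sqrt R\,W(R)$, and similarly at $k_2$. By \cite[\S\S9.7, 9.9]{DLMF},
\[
\sqrt\pi R^{1/4}\Ai(-R)=\sin\chi+O(R^{-3/2}),
\]
\[
\sqrt\pi R^{-1/4}\Ai'(-R)=-\cos\chi+O(R^{-3/2}),
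\]
and $\Ai$ has $\lfloor\chi/\pi\rfloor$ zeros in $(-R,\infty)$, all simple. As $v$ has $j-1$ zeros in all,
\begin{equation}\label{ends}
\varphi_{k_1}=\chi+O(R^{-3/2})+o(1),\qquad\varphi_{k_2}=j\pi-\chi+O(R^{-3/2})+o(1).
\end{equation}
Moreover, the integral of $p/\omega$ over each of $[x_-,\omega k_1]$ and $[\omega k_2,x_+]$ is $\frac23R^{3/2}+o(1)$.

\medskip\noindent\emph{Step 4: between the turning points.}
For $k_1\leq k\leq k_2$ let $m=\min(k-k_-,k_+-k)\gtrsim RL$ and $h_k=p_{k+1}-p_k$. By \eqref{pbounds},
\[
p_k\asymp L^{-3/2}m^{1/2},\qquad|h_k|\lesssim p_k/m,\qquad|h_{k+1}-h_k|\lesssim p_k/m^2 .
\]
The recurrence gives
\begin{align*}
\zeta_{k+1}&=e^{ip_{k+1}}\big(v_{k+1}-e^{-ip_{k+1}}v_k\big)\\
&=e^{ip_{k+1}}\zeta_k\Big(1+\frac{e^{-ip_k}-e^{-ip_{k+1}}}{2i\sin p_k}\big(1-e^{-2i\varphi_k}\big)\Big).
\end{align*}
The bracket in the first line has imaginary part of the same sign as $\zeta_k$, and $0<p_{k+1}<\pi$. So no multiple of $2\pi$ is lost on taking arguments. Put $\gamma_k=h_ke^{-ip_k}/(2\sin p_k)$. Then $\gamma_k=O(1/m)$ and $\im\gamma_k=-h_k/2$, and we obtain
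\begin{equation}\label{step}
\varphi_{k+1}-\varphi_k=\frac{p_k+p_{k+1}}2-\im\big(\gamma_ke^{-2i\varphi_k}\big)+O(m^{-2}).
\end{equation}

To sum the oscillating term, set
\[
b_k=\frac{\gamma_k}{e^{-2ip_k}-1}=\frac{ih_k}{4\sin^2p_k},\qquad|b_k|\lesssim\frac1{mp_k},\qquad|b_{k+1}-b_k|\lesssim\frac1{m^2p_k}.
\]
Since $\varphi_{k+1}-\varphi_k=p_k+O(1/m)$, we have
\[
\gamma_ke^{-2i\varphi_k}=b_k\big(e^{-2i\varphi_{k+1}}-e^{-2i\varphi_k}\big)+O\Big(\frac1{m^2p_k}\Big).
\]
Summation by parts bounds the sum of these terms by a constant times
\[
L^{3/2}(RL)^{-3/2}+L^{3/2}\sum_{m\gtrsim RL}m^{-5/2}\lesssim R^{-3/2}.
\]
The first term on the right of \eqref{step} is the trapezoidal rule for $\omega^{-1}\int p$, with error $O(m^{-2})$ per step, and $\sum m^{-2}=o(1)$. Summing \eqref{step} and using \eqref{area}, we get
\[
\varphi_{k_2}-\varphi_{k_1}=\frac{\pi I(B,A)}\omega-\frac43R^{3/2}+O(R^{-3/2})+o(1).
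\]
Comparison with \eqref{ends} gives $I(B,A)/\omega=j-\frac12+O(R^{-3/2})+o(1)$. Since $R$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:parquet}}

We may assume that $K$ is symmetric under $B\mapsto-B$. We first show that, uniformly on $K$,
\begin{equation}\label{half}
\Big|n(\ell)-\frac{I(B,A)}\omega\Big|\leq\frac12+o(1).
\end{equation}
If $B\leq1-A$, both terms on the left vanish. Otherwise choose $x_0>\frac12$ with $x_0+1/(4x_0)-A=B+\omega^{1/3}$. Let $\beta$ be a fixed smooth bump function, and put $v_k=\beta(\sqrt\omega\,(k-x_0/\omega))$. Then
\[
\|(\omega T-B-\omega^{1/3})v\|=O(\sqrt\omega)\,\|v\|,
\]
so $\omega T$ has an eigenvalue in $(B,B+2\omega^{1/3})$. With $n=n(\ell)$, Theorem~\ref{thm:BS} therefore applies to $t_{n+1}$, and also to $t_n$ if $n\geq1$. As $I$ is non-negative and non-decreasing in $B$, this gives \eqref{half}.

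Now take a point of $K$ satisfying the hypothesis of the theorem. By \eqref{half}, for small $\omega$ we have $n(\pm\ell)=\lfloor I_\pm/\omega+\frac12\rfloor$.

Suppose that $\ell$ lay in a band. By Theorem~\ref{thm:interlace}, one of $\pm B$ would be within $e^{-c/\omega}$ of some $\omega t_j$. The function $I$ is locally H\"older continuous, so by Theorem~\ref{thm:BS} one of $I_\pm/\omega$ would equal $j-\frac12+o(1)$. This contradicts the hypothesis. Hence $\ell$ lies in no band, and Corollary~\ref{cor:count} completes the proof. \qed

\begin{remark}\upshape
We verify the identity $I_+-I_-=B$ for $A>|B|+1$. In this range $F(\tau)\notin[-1,1]$ when $\im\tau>0$. So the branch of $\sqrt{F^2-1}-F$ which tends to $0$ as $\im\tau\to\infty$ is holomorphic and periodic in the upper half-plane, and has mean zero over a period. Taking real parts on the real axis gives the identity. For $B\geq0$ the integrand of $I_-$ is supported where $\cos\tau>0$, so $\partial_A(I_++I_-)=2\partial_AI_->0$. By symmetry, $(B,I_++I_-)$ are coordinates on the whole of this region.
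\end{remark}

\section{Proof of Theorem~\ref{thm:outer}}\label{sec:outer}

\subsection{Beyond the transition line}

Where $F>1$, define $\psi$ by
\[
\tan\frac\psi2=\sqrt{\frac{F-1}{F+1}}\,\tan\frac\theta2,
\]
with $\psi=\theta$ at the multiples of $\pi$. Then \eqref{rsj} becomes $\psi'=\Omega+\beta\sin\psi$, where $\Omega=a\sqrt{F^2-1}$ and $\beta=F'/(F^2-1)$. Consequently
\begin{equation}\label{average}
\Big(\psi+\frac\beta\Omega\cos\psi\Big)'=\Omega+\Big(\frac\beta\Omega\Big)'\cos\psi-\frac{\beta^2}\Omega\sin^2\psi .
\end{equation}
On compact subsets of $\{B>A+1\}$ the right-hand side is $\Omega+O(\omega)$. The mean of $\Omega$ is $I_+/\omega$, and part (i) follows.

\subsection{The transition}

It suffices to treat sequences with $\omega\to0$ along which $A$ and $\alpha$ converge. Writing $\tan(\theta/2)=q_1/q_2$, we replace \eqref{rsj} by
\begin{equation}\label{real}
q_1'=\tfrac a2(F+1)q_2,\qquad q_2'=-\tfrac a2(F-1)q_1 .
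\end{equation}
Put $\sigma=\tau-\pi$ and $z=(a\sqrt A)^{1/2}\sigma$. For bounded $z$,
\[
F-1=2\omega\sqrt A\,\big(z^2/4-\alpha+o(1)\big).
\]
In the unknowns $q_1$ and $(a/\sqrt A)^{1/2}q_2$, the system \eqref{real} thus converges to Weber's equation $q''+(z^2/4-\alpha)q=0$, written for $q$ and $q'$. The solutions $\theta_0$ and $\theta_1$ of (b) correspond to its odd and even solutions. The associated angles $\psi_0,\psi_1$ converge to twice the phase given by $\tan(\psi/2)=\sqrt{z^2/4-\alpha}\;q/q'$.

By \cite[\S12.14]{DLMF}, as $z\to\infty$ the even and odd solutions behave, together with their derivatives, like constant multiples of
\[
z^{-1/2}\sin\Big(\frac{z^2}4-\alpha\log z+\frac\pi4+\frac12\arg\Gamma\big(\tfrac12+i\alpha\big)\pm\frac12\arctan e^{-\pi\alpha}\Big),
\]
the upper sign belonging to the even solution. Also, as $R\to\infty$,
\[
S(R):=\int_0^R\sqrt{\max(z^2/4-\alpha,0)}\,dz=\frac{R^2}4-\alpha\log R-\frac{\alpha-\alpha\log|\alpha|}2+o(1).
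\]
Hence at $z=R$, up to errors which vanish on letting first $\omega\to0$ and then $R\to\infty$,
\[
\psi_0=2S(R)+\Phi+\pi w,\qquad\psi_1=2S(R)+\Phi+\pi-\pi w .
\]
No multiple of $2\pi$ is missing here. Indeed the limiting phase shifts are continuous in $\alpha$, and for $\alpha=0$ the formulas agree with the asymptotics of the zeros of $z^{1/2}J_{\pm1/4}(z^2/4)$ \cite[\S10.21]{DLMF}.

From $z=R$ up to $\sigma=\pi$ we have $F^2-1\asymp\sigma^2$. So $\beta/\Omega=O(\omega\sigma^{-2})$, and the last two terms in \eqref{average} are $O(\omega\sigma^{-3})$. On this range $\psi$ therefore increases by
\[
\int\Omega\,d\tau+O(R^{-2})=\frac{\pi I_+}\omega-2S(R)+O(R^{-2})+o(1).
\]
Letting $R\to\infty$, we conclude that
\[
\frac{\psi_0(2\pi)}\pi=\Theta+w+o(1),\qquad\frac{\psi_1(2\pi)-\pi}\pi=\Theta-w+o(1).
\]
The left-hand sides lie on the same side of any integer as $\rho_0$ and $\rho_1$ respectively. By (b), we have $\rho=r$ exactly when $r$ lies between $\rho_0$ and $\rho_1$. This proves part (ii). \qed

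\begin{remark}\upshape
Near $(1,0)$ put $B=1+\omega^2b_0$ and $A=\omega^2b_1$, with $b_0,b_1$ bounded. In the unknowns $q_1$ and $aq_2$, the system \eqref{real} converges to Mathieu's equation $q''+\frac12(b_0+b_1\cos\tau)q=0$. So $\Delta$ converges to the Mathieu discriminant, and at this scale the limit portrait is the classical stability chart.
\end{remark}

\section{Proof of the Monotonicity Conjecture}

\subsection{Properties of $\Delta$ on an axis}

Fix an integer $\ell\geq1$, and put
\[
E=(-1)^\ell\Delta-1=2\pi^2(-1)^\ell\,y\,\Xi(\ell)\,\Xi(-\ell).
\]

\begin{lem}\label{lem:concave}
For fixed $s$, the function $y\mapsto\log|E|$ is concave on every interval where $E\neq0$.
\end{lem}

\begin{proof}
Let $M_N$ and $D_N$ be the $N\times N$ blocks of $M$ and $D$. Then
\[
N!\,\det(T_N\mp\ell)=\det\big(y+D_N^{1/2}(M_N\mp\ell)D_N^{1/2}\big),
\]
and this polynomial in $y$ has only real zeros. By Lemma~\ref{lem:Xi}, $E$ is a locally uniform limit of such polynomials. Each of them has the stated property, and it passes to the limit.
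\end{proof}

The next lemma is our counterpart of the known fact that an entire solution of the associated Heun equation forces trivial monodromy, see \cite[\S2.3]{G19}.

\begin{lem}\label{lem:pair}
Let $y>0$. If $-\ell$ is an eigenvalue of $T$, then so is $\ell$.
\end{lem}

\begin{proof}
Let $v$ be an eigenvector for $-\ell$. Put $V_{-k}=(-1)^kv_k$ for $k\geq1$, and $V_k=0$ for $k\geq0$. Then \eqref{recurrence} holds for all integers $k\neq0$. Defining $U_k$ by the second equation in \eqref{fourier}, we get a periodic solution $(U,V)$ of \eqref{gauge} in which $U$ has no positive frequencies.

The system \eqref{dirac} has the symmetry $(u,v)\mapsto(\bar v,\bar u)$. As $\ell$ is an integer,
\[
(U^*,V^*)=e^{i(\ell\tau+s\sin\tau)}(\bar V,\bar U)
\]
is another periodic solution of \eqref{gauge}. By \eqref{fourier}, $V^*_0=0$ and $(V^*_k)_{k\geq1}$ lies in the kernel of $T-\ell$. If $\ell$ is not an eigenvalue, then $V^*$ has only negative frequencies. With $z=e^{i\tau}$ we have
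\[
e^{s/(2z)}\,V^*=z^\ell e^{sz/2}\,\bar U .
\]
The left side has only negative frequencies, and the right side only positive ones. So $U=0$, and then $V=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mono}}

We first show that $\rho$ is non-increasing in $y$. By continuity in $s$ we may assume $J_\ell(s)\neq0$. At $y=0$, Lemma~\ref{lem:Xi} gives $(-1)^\ell\Xi(\ell)\Xi(-\ell)=J_\ell(s)^2$, so $E>0$ for small $y>0$.

By \eqref{weyl}, $E$ has finitely many positive zeros, and they divide $(0,\infty)$ into open intervals. Let $(y_0,y_1)$ be one of these. On it the number $r=\#\{j:|t_j|<\ell\}$ is constant, and $E$ has the sign $(-1)^{\ell+r}$. By Theorem~\ref{thm:interlace}, $r-1\leq\rho\leq r+1$ there.

If $r\equiv\ell\pmod2$, then $E>0$. By (c), $\rho$ is an integer congruent to $\ell$, so $\rho=r$ throughout the interval.

Suppose now that $r\not\equiv\ell\pmod2$. Then $E<0$, and so $y_0>0$. At a positive zero of $E$, the rotation number is an integer congruent to $\ell$, and $\ell$ is an eigenvalue by Lemma~\ref{lem:pair}. All the eigenvalues increase strictly with $y$. Hence at $y_0$ exactly $r+1$ of them lie in $[-\ell,\ell]$, so that $\lambda_{r+1}=\ell$. Theorem~\ref{thm:interlace} and parity give $\rho=r+1$ at $y_0$. Likewise, if $y_1$ is finite, then at $y_1$ exactly $r-1$ eigenvalues lie in $(-\ell,\ell)$, so that $\lambda_r=\ell$ and $\rho=r-1$. If $y_1=\infty$, then $r=0$, and $\rho=0$ as soon as $a\geq\ell+s$.

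Inside $(y_0,y_1)$, the condition $\rho=r$ is equivalent to $E\leq-2$, and we have just seen that it holds somewhere. By Lemma~\ref{lem:concave} it holds on a subinterval, with $|E|$ increasing to the left of this subinterval and decreasing to the right. On the two outer pieces $\rho\notin\Z$ and $\cos\pi(\rho-\ell)=1+E$. So $\rho$ decreases from $r+1$ to $r$ on the left piece, and from $r$ to $r-1$ on the right piece, which is absent if $y_1=\infty$. This proves the first assertion.

\medskip

For the second assertion, let $g$ be one of $g_{r,0},g_{r,1}$, and consider a point with $s>0$ where $g=\ell$.

Suppose first that the point is not a constriction. We claim that $\partial_yE\neq0$.

If $r\equiv\ell\pmod2$, then $E=0$. The numbers $\pm\ell$ are not both eigenvalues, since otherwise two bands would meet at $\ell$ by Theorem~\ref{thm:interlace}. So the zero of $E$ is simple, by \eqref{weyl} and Lemma~\ref{lem:Xi}.

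If $r\not\equiv\ell\pmod2$, then $E=-2$. Were $\partial_yE=0$, Lemma~\ref{lem:concave} and analyticity would give $-2<E<0$ at all nearby values of $y$. By the first assertion we would have $\rho>r$ just before the point and $\rho<r$ just after it. This forces $g_{r,0}=g_{r,1}=\ell$, which we have excluded.

Differentiating the identity $\Delta(g(s,a),s,a)=(-1)^r$ now gives $\partial_ag\neq0$. If the derivative were negative, the boundary would cross the axis from right to left, and $\rho$ would increase. Hence $\partial_ag>0$.

It remains to show that there is no tangency at a constriction. There $r=\ell$ by \cite[Theorem 1.4]{BG}. Since $(-1)^r\Delta-1$ vanishes on both boundary graphs, near the constriction we have
\begin{equation}\label{two}
E=O\big(|g_{r,0}-\ell|\,|g_{r,1}-\ell|\big).
\end{equation}
So $E$ has a multiple zero in $y$, and both $\pm\ell$ are eigenvalues, say $t_j=-\ell$ and $t_m=\ell$. With $v$ the $j$-th unit eigenvector,
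\[
s\,\partial_st_j=t_j-\langle(D+yD^{-1})v,v\rangle<0 .
\]
By Lemma~\ref{lem:pair}, $t_m=\ell$ along the curve $t_j=-\ell$ in the $(s,y)$-plane. The gradients of $t_m$ and $t_j$ are therefore proportional, and both are non-zero by \eqref{weyl}. Thus $\partial_st_m\neq0$ as well, and $E$ has a zero of order exactly two in $s$. By \eqref{two}, neither boundary graph is tangent to the axis. \qed

\end{document}
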